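\documentclass[a4paper,11pt,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[top=3cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title[A short proof of unique continuation for Baouendi--Grushin equations]
{A short proof of the unique continuation estimates for Baouendi--Grushin equations on cylinders}
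\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alphonse and Seelmann on quantitative unique continuation
from thick sets for the critical fractional Baouendi--Grushin semigroup on $\RR^d\times\TT^d$.
The Trotter product formula shows that the solutions are holomorphic in a tube, and the maximum
principle in a strip then yields the estimate. The argument also improves the theorem: for every
order of degeneracy it covers all positive times, with no logarithmic loss in time and with
constants that respect the scaling of the operator.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Baouendi--Grushin operators
\[
	\Delta_\gamma=\Delta_x+\abs{x}^{2\gamma}\Delta_y,\quad (x,y)\in X:=\RR^d\times\TT^d,
\]
with an integer $\gamma\ge1$, and their critical powers
\[
	A=(-\Delta_\gamma)^s,\quad s=\frac{1+\gamma}{2}.
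\]
The main theorem of Alphonse and Seelmann in \cite{AS} is an estimate
\begin{equation}\label{eq:uc}
	\norm{e^{-tA}g}_{L^2(X)}^2\le C\norm{e^{-tA}g}_{L^2(\omega)}^2+\eps\norm{g}_{L^2(X)}^2
\end{equation}
for thick sets $\omega\subset X$, in which $C$ is explicit in $\eps$, in $t$ and in the parameters
of thickness. Their spectral inequalities and positive null-controllability results from thick sets
are drawn from it. Related controllability results, for product sets and also for non-integer
$\gamma$, can be found in \cite{JW,HWY}.

The only proof of \eqref{eq:uc} that we know of is the original one. It bounds all derivatives of
$e^{-tA}g$ by means of the smoothing estimates for fractional anharmonic oscillators from
\cite{Alp}, which come from quantitative Agmon estimates. It then sorts the boxes of a covering
into good and bad ones. On the good boxes it uses a Sobolev embedding and a local estimate from
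\cite{Martin}, which rests on the theorem of Nazarov, Sodin and Volberg on quasi-analytic functions
\cite{NSV}.

We need none of these ingredients. Two lemmas take their place, and both are proved in full. The
first is a two-constants inequality in one complex variable, obtained from an explicit barrier. It
gives an inequality at almost every point of $X$, which only has to be integrated. The second bounds
the heat semigroup of an anharmonic oscillator on complex translates of $\RR^d$, by moving a little
further into the complex domain at each factor of the Trotter product. Only textbook results are
quoted.

\subsubsection*{Outline of the work}
The results are stated and compared with the literature in Section~\ref{sec:results}.
Section~\ref{sec:general} treats unique continuation for functions holomorphic in a tube, and
Section~\ref{sec:smoothing} shows that $e^{-tA}g$ is such a function. The two are put together in
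Section~\ref{sec:proofs}.

\subsubsection*{Notations}
We adopt these conventions.
\begin{enumerate}[label={\arabic*.},leftmargin=*,itemsep=2pt,topsep=2pt]
	\item The torus is $\TT=\RR/2\pi\ZZ$. Functions on $X$ and subsets of $X$ are identified with
	their periodic lifts to $\RR^{2d}$. The norms of $L^2(X)$ and $L^2(\omega)$ are taken over one
	period.
	\item We write $\abs{\cdot}$ for the Euclidean norm and for the Lebesgue measure, $B(z,R)$ for
	the open Euclidean ball, and $B_R=B(0,R)$.
	\item The Fourier transform
	$\widehat u(\xi)=(2\pi)^{-d/2}\int_{\RR^d}e^{-ix\cdot\xi}u(x)\dd x$ is normalized to be unitary.
	\item The range of the spectral projection of $-\Delta_\gamma$ for $[0,\lambda]$ is written
	$\mathcal E_\lambda(-\Delta_\gamma)$.
\end{enumerate}

\section{Statement of the main results}\label{sec:results}

We observe from the same sets as \cite{AS}.

\begin{dfn}
Let $\theta\in(0,1]$, $L_x>0$ and $L_y\in(0,2\pi]$. We call a measurable set $\omega\subset X$
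\emph{$(\theta,L_x,L_y)$-thick} if $\abs{\omega\cap Q}\ge\theta\abs{Q}$ for every translate
$Q\subset\RR^{2d}$ of the box $(0,L_x)^d\times(0,L_y)^d$.
\end{dfn}

\begin{thm}\label{thm:main}
There is $K=K(\gamma,d)\ge1$ with the following property. If $\omega\subset X$ is
$(\theta,L_x,L_y)$-thick, $t>0$, $\eps>0$ and $g\in L^2(X)$, then
\[
	\norm{e^{-tA}g}_{L^2(X)}^2
	\le\Bigl(\frac K\theta\Bigr)^{KC_{\eps,t}}\norm{e^{-tA}g}_{L^2(\omega)}^2
	+\eps\norm{g}_{L^2(X)}^2,
\]
where
\[
	C_{\eps,t}=(1-\log\eps)\exp\biggl(\frac{KL_x}{t^{\frac1{1+\gamma}}}+\frac{KL_y}{t}\biggr).
\]
\end{thm}

As in \cite{AS}, a spectral inequality follows.

\begin{cor}\label{cor:spectral}
There is $K=K(\gamma,d)\ge1$ such that, if $\omega\subset X$ is $(\theta,L_x,L_y)$-thick,
$\lambda\ge0$ and $f\in\mathcal E_\lambda(-\Delta_\gamma)$, then
\[
	\norm{f}_{L^2(X)}^2
	\le\Bigl(\frac K\theta\Bigr)^{K\left(1+(L_x^{1+\gamma}+L_y)\lambda^{\frac{1+\gamma}2}\right)}
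	\norm{f}_{L^2(\omega)}^2.
\]
\end{cor}

\begin{rk}
(1) Theorem~\ref{thm:main} contains \cite[Theorem~2.3]{AS}. That result asserts the same inequality
for $0<t<t_0$, where $t_0=t_0(\gamma,d)<1$, with
\[
	(1-\log\eps-\log t)\exp\biggl(\frac{KL_x}{t^{\frac\gamma{1+\gamma}}}+\frac{KL_y}{t}\biggr)
\]
in place of $C_{\eps,t}$. If $\eps<1$ and $t<1$, this quantity is at least $C_{\eps,t}$. If
$\eps\ge1$, both inequalities hold because $e^{-tA}$ is a contraction. For $\gamma=1$,
\cite[Theorem~2.3]{AS} also allows all $t>0$ and omits $-\log t$, which is exactly the case
$\gamma=1$ of Theorem~\ref{thm:main}.

(2) Corollary~\ref{cor:spectral} contains \cite[Corollary~2.4]{AS}, where the dependence on $L_x$
and $L_y$ is explicit only for $\gamma=1$.
\end{rk}

\begin{rk}
Our argument owes the following ideas to earlier work.

(1) The division into a smoothing step and a unique continuation step is taken from \cite{AS}. So is
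the use of the Fourier expansion in $y$ and of the lower bound \eqref{eq:gap} to obtain analyticity
in $y$.

(2) The closest work in method is that of Wang and Zhang \cite{WZ} on fractional heat equations with
bounded analytic potentials. They also use $L^2$-norms on complex translates, and they widen the tube
along a subdivision of the time interval. From the local estimate of \cite{AE} they derive an
inequality of the type of Proposition~\ref{prop:general}, with constants whose dependence on the
thick set is left implicit. Theorem~\ref{thm:main} requires this dependence.

(3) Lemma~\ref{lem:local} is an explicit case of the classical two-constants theorem, see
\cite{Ransford}. Slit strips were used for unique continuation by Bourgain and Dyatlov \cite{BD}, and
the reduction to lines through a point is familiar from Kovrijkine's work \cite{Kov}. For
band-limited functions, another way to avoid good and bad boxes is given in
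\cite[Appendix~A.5]{Marbach}.

(4) Lemma~\ref{lem:trotter} applies the exponential weights of Combes--Thomas \cite{CT} and Davies
\cite{Davies} in the frequency variable. Its proof is a discrete form of an imaginary Cameron--Martin
shift in the Feynman--Kac formula.
\end{rk}

\section{General unique continuation estimates in tubes}\label{sec:general}

The operator $\Delta_\gamma$ plays no role in this section. We prove an estimate in one variable and
then apply it on all lines through a point.

\subsection{A local estimate}
Let $S=\{\zeta\in\CC:\abs{\im\zeta}<\pi/4\}$.

\begin{lem}\label{lem:local}
Let $R>0$ and $\kappa,\eta\in(0,1)$, and let $\phi$ be holomorphic on $S$ with $\abs\phi\le1$. If the
set $E=\{\tau\in[0,R]:\abs{\phi(\tau)}\le\eta\}$ has measure at least $\kappa$, then
\[
	\abs{\phi(0)}\le\eta^\delta,\quad\text{where}\quad\delta=\frac{e^{-2R}}{\log(4/\kappa)}.
\]
\end{lem}

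\begin{proof}
Since $\delta<1$, we may assume that $0\notin E$. The function $G(\zeta)=\log\abs{\coth\zeta}$ is
harmonic on $S\setminus\{0\}$. The formula
\[
	G(p+iq)=\frac12\log\frac{\cosh2p+\cos2q}{\cosh2p-\cos2q}
\]
shows that $G=0$ on $\partial S$ and that $0\le G(\zeta)\le G(\re\zeta)$ on $S$. For real $p\ne0$,
\[
	2e^{-2\abs p}\le G(p)\le\log\Bigl(1+\frac1{\abs p}\Bigr)
	\le\log\Bigl(1+\frac1\kappa\Bigr)+\log^+\frac\kappa{\abs p},
\]
and the last term has integral $2\kappa$ over $\RR$. Hence the potential
\[
	U(\zeta)=\frac1{\abs E}\int_EG(\zeta-\tau)\dd\tau
\]
satisfies $U(0)\ge2e^{-2R}$, and $U\le\log(1+1/\kappa)+2\le2\log(4/\kappa)$ on $S$. It is harmonic off
the compact set $E$, and it tends to $0$ at $\partial S$ and at infinity. Therefore the function
\[
	\log\abs\phi+\frac{\log(1/\eta)}{2\log(4/\kappa)}\,U
\]
is subharmonic on $S\setminus E$, with upper limit at most $0$ at every point of $E\cup\partial S$
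and at infinity. By the maximum principle it is nonpositive, and its value at $0$ gives the claim.
\end{proof}

\subsection{From lines to thick sets}

\begin{prop}\label{prop:general}
Let $\rho_x,\rho_y>0$. Suppose that $f\in L^2(X)$ extends holomorphically to the tube
$\{\abs{\im x}<\rho_x,\ \abs{\im y}<\rho_y\}\subset\CC^{2d}$, and that
\begin{equation}\label{eq:tube}
	\norm{f(\cdot+ib)}_{L^2(X)}\le D
	\quad\text{for all }b=(b_x,b_y)\in\RR^{2d}\text{ with }\abs{b_x}<\rho_x,\ \abs{b_y}<\rho_y.
\end{equation}
Then, for every $(\theta,L_x,L_y)$-thick set $\omega$ and every $\eps\in(0,1)$,
\[
	\norm f_{L^2(X)}^2\le\Bigl(\frac K\theta\Bigr)^{KC}\norm f_{L^2(\omega)}^2+\eps D^2,
	\quad C=(1-\log\eps)\exp\Bigl(\frac{KL_x}{\rho_x}+\frac{KL_y}{\rho_y}\Bigr),
\]
where $K\ge1$ depends only on $d$.
\end{prop}

\begin{proof}
Dilating $x$ and $y$ separately multiplies all the $L^2$-norms by one common factor and preserves
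$\theta$, $L_x/\rho_x$ and $L_y/\rho_y$. It changes the period of the torus, whose value is not used
below. We may thus assume that $\rho_x=\rho_y=2$.

Put $m=2d$, $\vartheta=2^{-m}\theta$ and $R=1+2\sqrt d\,(L_x+L_y)$. Tile $\RR^m$ by translates of
$(0,L_x)^d\times(0,L_y)^d$. The tiles that meet a ball $B(z,R/2)$ cover it up to a null set and lie
in $B(z,R)$, so that
\begin{equation}\label{eq:balls}
	\abs{\omega\cap B(z,R)}\ge\vartheta\abs{B_R},\quad z\in\RR^m.
\end{equation}

\noindent\textit{$\triangleright$ Step 1: A majorant.} For $z\in\RR^m$, let
\[
	M(z)=\sup\bigl\{\abs{e^{-\zeta^2}f(z+\zeta v)}:\zeta\in S,\ v\in\RR^m,\ \abs v=1\bigr\}
	\ge\abs{f(z)}.
\]
If $u,b\in\RR^m$ and $u+ib$ lies in the ball of $\CC^m$ with center $\zeta v$ and radius $1$, then
$\abs b<2$ and $\abs u^2\le2(\re\zeta)^2+2$, whence $\abs{e^{-\zeta^2}}^2\le e^{4-\abs u^2}$. The mean
value inequality for $\abs{f(z+\cdot)}^2$ on this ball gives
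\[
	M(z)^2\le C_d\int_{\abs b<2}\int_{\RR^m}e^{-\abs u^2}\abs{f(z+u+ib)}^2\dd u\dd b.
\]
Integrating over $z\in X$ and using \eqref{eq:tube}, we find $C_0=C_0(d)\ge1$ such that
\begin{equation}\label{eq:majorant}
	\norm M_{L^2(X)}^2\le C_0D^2.
\end{equation}

\noindent\textit{$\triangleright$ Step 2: A pointwise inequality.} Let $\kappa=\vartheta/(2m)$, let
$\delta$ be as in Lemma~\ref{lem:local}, and define $\eta\in(0,1)$ by $C_0\eta^{2\delta}=\eps$. We
claim that, whenever $M(z)<\infty$,
\begin{equation}\label{eq:pointwise}
	\abs{f(z)}^2\le\frac2{\vartheta\eta^2\abs{B_R}}\int_{B_R}(\mathbf 1_\omega\abs f^2)(z+u)\dd u
	+\eta^{2\delta}M(z)^2.
\end{equation}
This is clear unless $\abs{f(z)}>\eta^\delta M(z)$. In that case, for each unit vector $v$, the
function $\phi(\zeta)=e^{-\zeta^2}f(z+\zeta v)/M(z)$ satisfies $\abs\phi\le1$ on $S$ and
$\abs{\phi(0)}>\eta^\delta$. Lemma~\ref{lem:local} then forces
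\[
	\bigl|\{\tau\in[0,R]:\abs{f(z+\tau v)}\le\eta\abs{f(z)}\}\bigr|
	\le\bigl|\{\tau\in[0,R]:\abs{\phi(\tau)}\le\eta\}\bigr|<\kappa.
\]
In polar coordinates about $z$, it follows that the part of $B(z,R)$ on which
$\abs f\le\eta\abs{f(z)}$ has measure at most $m\abs{B_1}R^{m-1}\kappa\le\vartheta\abs{B_R}/2$. By
\eqref{eq:balls}, we thus have $\abs f>\eta\abs{f(z)}$ on a subset of $\omega\cap B(z,R)$ of measure
at least $\vartheta\abs{B_R}/2$. This proves \eqref{eq:pointwise}.

\smallskip
\noindent\textit{$\triangleright$ Step 3: Integration.} We integrate \eqref{eq:pointwise} over
$z\in X$. By translation invariance and \eqref{eq:majorant},
\[
	\norm f_{L^2(X)}^2\le\frac2{\vartheta\eta^2}\norm f_{L^2(\omega)}^2+\eps D^2,
	\quad\text{and}\quad
	\frac2{\vartheta\eta^2}=\frac2\vartheta\Bigl(\frac{C_0}\eps\Bigr)^{1/\delta}
	\le\Bigl(\frac4\kappa\Bigr)^{1+e^{2R}\log(C_0/\eps)}.
\]
Since $4/\kappa=2^{m+3}m/\theta$ and $R=1+2\sqrt d\,(L_x+L_y)$, this constant has the stated form.
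\end{proof}

\section{Smoothing properties of the Baouendi--Grushin semigroup}\label{sec:smoothing}

We now verify the hypothesis \eqref{eq:tube} for $f=e^{-tA}g$.

\subsection{Prolegomena}
Three standard facts are used.

\subsubsection*{Diagonalization}
The expansion $g=(2\pi)^{-d/2}\sum_{n\in\ZZ^d}g_n(x)e^{in\cdot y}$ identifies $-\Delta_\gamma$ with
the orthogonal sum of the nonnegative operators
\[
	H_n=-\Delta_x+V_n,\quad V_n(x)=\abs n^2(x_1^2+\dots+x_d^2)^\gamma,
\]
on $L^2(\RR^d)$. They are essentially selfadjoint on $C_c^\infty(\RR^d)$, see
\cite[Theorem~X.28]{RS}. For $n\ne0$, a dilation shows that $H_n$ is unitarily equivalent to
$\abs n^{1/s}(-\Delta_x+\abs x^{2\gamma})$. The operator in parentheses has compact resolvent and
trivial kernel. Hence there is $c_1=c_1(\gamma,d)>0$ such that
\begin{equation}\label{eq:gap}
	H_n^s\ge c_1\abs n,\quad n\in\ZZ^d.
\end{equation}

\subsubsection*{The Trotter product formula}
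For $\sigma>0$ and $u\in L^2(\RR^d)$, we have by \cite[Theorem~VIII.31]{RS}
\begin{equation}\label{eq:trotter}
	e^{-\sigma H_n}u=\lim_{N\to\infty}\bigl(e^{-\frac\sigma NV_n}e^{\frac\sigma N\Delta_x}\bigr)^Nu
	\quad\text{in }L^2(\RR^d).
\end{equation}

\subsubsection*{The Paley--Wiener theorem}
For $u\in L^2(\RR^d)$ and $a\in\RR^d$, put
\[
	\norm u_a=\norm{e^{-a\cdot\xi}\,\widehat u}_{L^2(\RR^d)}\in[0,\infty].
\]
These quantities are all finite if and only if $u$ extends to an entire function for which
$\norm{u(\cdot+ia)}_{L^2(\RR^d)}$ is locally bounded in $a$. In that case
$\norm u_a=\norm{u(\cdot+ia)}_{L^2(\RR^d)}$, see \cite[Theorem~IX.13]{RS}.

\subsection{Complex translates of the evolution operators}
We treat the heat semigroup of $H_n$ first, and then deduce the fractional case by functional
calculus.

\begin{lem}\label{lem:trotter}
There is $c_2=c_2(\gamma)>0$ such that, for $n\in\ZZ^d$, $\sigma>0$, $a\in\RR^d$ and
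$u\in L^2(\RR^d)$,
\[
	\norm{e^{-\sigma H_n}u}_a
	\le\exp\Bigl(\frac{\abs a^2}{4\sigma}+c_2\sigma\abs n^2\abs a^{2\gamma}\Bigr)\norm u_{L^2(\RR^d)}.
\]
\end{lem}

\begin{proof}
Choose $c_2>0$ such that $2\tau^{2\gamma}-(\tau+1)^{2\gamma}\ge-c_2$ for all $\tau\ge0$. Since
$\gamma$ is an integer, $V_n$ is a polynomial. Expanding
$V_n(x+ib)=\abs n^2(\abs x^2+2ix\cdot b-\abs b^2)^\gamma$ for $x,b\in\RR^d$, we get
\begin{equation}\label{eq:potential}
	\re V_n(x+ib)\ge\abs n^2\bigl(2\abs x^{2\gamma}-(\abs x+\abs b)^{2\gamma}\bigr)
	\ge-c_2\abs n^2\abs b^{2\gamma}.
\end{equation}
Fix $N\ge1$, and let $h=\sigma/N$, $a_k=ka/N$ and $u_k=(e^{-hV_n}e^{h\Delta_x})^ku$ for $0\le k\le N$.
The Paley--Wiener theorem applies to $e^{h\Delta_x}u_{k-1}$, and by \eqref{eq:potential} also to its
product $u_k$ with the entire function $e^{-hV_n}$. This gives the first inequality in
\[
	\norm{u_k}_{a_k}
	\le e^{c_2h\abs n^2\abs a^{2\gamma}}\norm{e^{h\Delta_x}u_{k-1}}_{a_k}
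	\le\exp\Bigl(c_2h\abs n^2\abs a^{2\gamma}+\frac{\abs a^2}{4hN^2}\Bigr)\norm{u_{k-1}}_{a_{k-1}}.
\]
The second one holds because $-a\cdot\xi/N-h\abs\xi^2\le\abs a^2/(4hN^2)$. Chaining these
inequalities for $k=1,\dots,N$ gives the asserted bound for $\norm{u_N}_a$. It remains to let
$N\to\infty$, using \eqref{eq:trotter} and Fatou's lemma along a subsequence for which the Fourier
transforms converge almost everywhere.
\end{proof}

\begin{prop}\label{prop:smoothing}
There is $c=c(\gamma,d)>0$ such that, for all $t>0$ and $g\in L^2(X)$, the function $f=e^{-tA}g$
satisfies the hypotheses of Proposition~\ref{prop:general} with
\[
	\rho_x=ct^{\frac1{1+\gamma}},\quad\rho_y=ct,\quad D=e\norm g_{L^2(X)}.
\]
\end{prop}

\begin{proof}
Let $c=\min\{1,c_1/(3+c_2)\}$, $\abs{b_x}<\rho_x$ and $\abs{b_y}<\rho_y$. For $n\in\ZZ^d$, we use the
heat semigroup of $H_n$ at the time
\[
	\sigma=\frac{t^{1/s}}{2(1+t\abs n)}.
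\]
Every $\mu$ in the spectrum of $H_n$ satisfies $t\mu^s\ge c_1t\abs n$ by \eqref{eq:gap}, and also
$t\mu^s\ge t^{1/s}\mu-1\ge2\sigma\mu-1$ because $s\ge1$. Averaging these two bounds and applying the
spectral theorem, we can write
\[
	f_n=e^{-tH_n^s}g_n=e^{-\sigma H_n}u
	\quad\text{with}\quad
	\norm u_{L^2(\RR^d)}\le e^{\frac12(1-c_1t\abs n)}\norm{g_n}_{L^2(\RR^d)}.
\]
Since $\abs{b_x}^2\le ct^{1/s}$, $c\le1$ and $(1+\gamma)/s=2$, we have
\[
	\frac{\abs{b_x}^2}{4\sigma}\le\frac{1+ct\abs n}2,\qquad
	\sigma\abs n^2\abs{b_x}^{2\gamma}\le\frac{ct^2\abs n^2}{2(1+t\abs n)}\le\frac{ct\abs n}2,\qquad
	\abs{b_y\cdot n}\le ct\abs n.
\]
Lemma~\ref{lem:trotter} and the choice of $c$ therefore give
\[
	e^{-b_y\cdot n}\norm{f_n}_{b_x}
	\le\exp\Bigl(1+\frac{(3+c_2)c-c_1}2\,t\abs n\Bigr)\norm{g_n}_{L^2(\RR^d)}
	\le e\norm{g_n}_{L^2(\RR^d)}.
\]
Squaring and summing over $n$, we obtain
\begin{equation}\label{eq:weighted}
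	\sum_{n\in\ZZ^d}\int_{\RR^d}e^{-2(b_x\cdot\xi+b_y\cdot n)}\abs{\widehat{f_n}(\xi)}^2\dd\xi\le D^2.
\end{equation}
The admissible vectors $b$ form an open set. By \eqref{eq:weighted} and the Cauchy--Schwarz
inequality, the Fourier inversion formula for $f$ thus converges absolutely and locally uniformly in
the tube, where it defines a holomorphic extension of $f$. By Plancherel's theorem, the left-hand side
of \eqref{eq:weighted} equals $\norm{f(\cdot+ib)}_{L^2(X)}^2$.
\end{proof}

\section{Unique continuation estimates for the Baouendi--Grushin semigroup}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\eps\ge1$, the estimate holds because $e^{-tA}$ is a contraction. For $\eps<1$, apply
Proposition~\ref{prop:general} to $f=e^{-tA}g$, with the parameters given by
Proposition~\ref{prop:smoothing} and with $\eps/e^2$ in place of $\eps$. The error term is then
$\eps\norm g_{L^2(X)}^2$. Since $1-\log(\eps/e^2)\le3(1-\log\eps)$, the theorem follows once $K$ is
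multiplied by $\max\{3,1/c\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spectral}]
Apply Theorem~\ref{thm:main} with
\[
	t=L_x^{1+\gamma}+L_y,\quad g=e^{tA}f,\quad\eps=\tfrac12e^{-2t\lambda^s}.
\]
Then $C_{\eps,t}\le2e^{2K}(1+t\lambda^s)$ and $\eps\norm g_{L^2(X)}^2\le\frac12\norm f_{L^2(X)}^2$. We
absorb the error term into the left-hand side and enlarge $K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alp}
P.~Alphonse, \emph{Null-controllability of evolution equations associated with fractional Shubin
operators through quantitative Agmon estimates}, arXiv:2012.04374.

\bibitem{AS}
P.~Alphonse and A.~Seelmann, \emph{Unique continuation estimates for Baouendi--Grushin equations on
cylinders}, Pure Appl. Anal. \textbf{7} (2025), 733--770; arXiv:2401.17782.

\bibitem{AE}
J.~Apraiz and L.~Escauriaza, \emph{Null-control and measurable sets}, ESAIM Control Optim. Calc. Var.
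\textbf{19} (2013), 239--254.

\bibitem{BD}
J.~Bourgain and S.~Dyatlov, \emph{Spectral gaps without the pressure condition}, Ann. of Math. (2)
\textbf{187} (2018), 825--867.

\bibitem{CT}
J.-M.~Combes and L.~Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle
Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.

\bibitem{Davies}
E.~B.~Davies, \emph{Explicit constants for Gaussian upper bounds on heat kernels}, Amer. J. Math.
\textbf{109} (1987), 319--333.

\bibitem{HWY}
S.~Huang, G.~Wang and J.~Yu, \emph{Observability and stabilizability for Grushin-type parabolic
equations in the whole space}, arXiv:2611.05821.

\bibitem{JW}
P.~Jaming and Y.~Wang, \emph{Null-controllability of the generalized Baouendi--Grushin heat like
equations}, arXiv:2310.11215.

\bibitem{Kov}
O.~Kovrijkine, \emph{Some results related to the Logvinenko--Sereda theorem}, Proc. Amer. Math. Soc.
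\textbf{129} (2001), 3037--3047.

\bibitem{Marbach}
F.~Marbach, \emph{Time-iteration methods for controllability}, arXiv:2602.19272.

\bibitem{Martin}
J.~Martin, \emph{Uncertainty principles in Gelfand--Shilov spaces and null-controllability},
arXiv:2112.01788.

\bibitem{NSV}
F.~Nazarov, M.~Sodin and A.~Volberg, \emph{Lower bounds for quasianalytic functions, I. How to control
smooth functions}, Math. Scand. \textbf{95} (2004), 59--79.

\bibitem{Ransford}
T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{RS}
M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics}, Vols.~I and~II, Academic Press,
1972 and 1975.

\bibitem{WZ}
M.~Wang and C.~Zhang, \emph{Analyticity and observability for fractional heat equation on $\RR^n$},
arXiv:2108.09997.

\end{thebibliography}

\end{document}
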